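# Finite-valued Streaming Transducers with Copying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite valuedness asks whether the number of outputs of a transducer on a single input is bounded by a constant. Filiot, Jecker, Löding, Muscholl, Puppis and Winter proved it decidable for copyless streaming string transducers (SSTs), and asked about copyful transducers and about trees.

We give a complete answer when outputs are compared in a finitely generated linear group $G$. Finite valuedness of copyful SSTs over $G$ is decidable if and only if $G$ is virtually nilpotent. The same line separates an exponential-time equivalence problem from an Ackermann-hard one. The positive half follows from a decision procedure for all nondeterministic transducers with linear updates. For trees, copying makes finite valuedness undecidable. The same construction shows that equivalence of total deterministic macro tree transducers, whose decidability has been open since 1980, is not primitive recursive.

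**Keywords:** streaming transducers, finite valuedness, macro tree transducers, linear groups.

## 1 Introduction

A streaming string transducer reads its input once and assembles its output in finitely many variables [1]. In the original model the updates are *copyless*: the content of a variable is used at most once per step. Nondeterministic SSTs define relations, and their equivalence problem is undecidable. Decidability returns for *finite-valued* transducers, those with a bounded number of outputs per input, so one wants to recognize this class. Weber did so for one-way transducers [22], and Seidl for bottom-up tree transducers [19]. Filiot et al. [10] settled the case of copyless SSTs, with a PSpace algorithm based on forbidden W-patterns.

The conclusion of [10] asks what happens for richer models, among them copyful SSTs and tree transducers. For deterministic copyful SSTs, equivalence is decidable [11]. The algebraic proof embeds words into matrices and applies Hilbert's basis theorem. It works equally well when outputs are compared in a free group, where letters may cancel [20], and it gives an Ackermann upper bound [4].

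For trees, unrestricted copying leads to macro tree transducers [9]. Whether their equivalence is decidable was asked by Engelfriet in 1980 [8]. Only subclasses are known to be decidable [14], and a natural extension of the algebraic method fails [5]. We know of no earlier non-elementary lower bound for this problem.

Copying adds one ability that turns out to be decisive. A transducer can erase the difference between two values when a counter is zero, and preserve it otherwise.

**Example 1.1.** Consider the free group on $s,t$ and inputs over $\{+,-\}$. One variable stores $t^c$, where $c$ is the current number of pluses minus the number of minuses. Another variable $A$ starts with $s$. Two more variables store their inverses. On a minus, $A$ is replaced by $A\,t^cA^{-1}t^{-c}$, and then $c$ is decreased.

The value of $A$ stays nontrivial until $c$ is decreased from zero, and it equals $1$ from then on. Now let the transducer guess a number $j$ between $0$ and the input length $n$, and output $t^jAt^{-j}$. An input has $n+1$ outputs if the counter never becomes negative, and one output otherwise.

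**Contributions.** Our main result says exactly which linear groups allow this behaviour to cause undecidability. A group is *linear* if it embeds in $\mathrm{GL}_n$ over some field. It is *virtually nilpotent* if it has a nilpotent subgroup of finite index.

**Theorem 1.2.** *Let $G$ be a finitely generated linear group.*

1. *If $G$ is virtually nilpotent, then finite valuedness of copyful SSTs over $G$ is decidable, and equivalence of deterministic ones is in ExpTime.*
2. *Otherwise finite valuedness is undecidable, already with 12 variables, and equivalence of deterministic copyful SSTs over $G$ is Ackermann-hard. If moreover $G\le\mathrm{GL}_n(\mathbb Q)$, for instance if $G$ is free, the two problems are $\Sigma^0_1$-complete and Ackermann-complete, respectively.*

The first item rests on a general theorem. In a *linear transducer*, the variables hold rational numbers and each transition applies an arbitrary, possibly singular, matrix.

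**Theorem 1.3.** *Finite valuedness of linear transducers is decidable.*

This contains the decidability result of [10], without its complexity bound, and it covers transducers of exponential growth.

**Corollary 1.4.** *Finite valuedness is decidable for copyful SSTs with a unary output alphabet, and for copyless SSTs over any finitely generated monoid of rational matrices.*

*Proof.* In the first case, the lengths of the variables, together with the constant $1$, are updated linearly. In the second case, consider the monomials that contain at most one matrix entry from each variable. A copyless update maps each of them to a linear combination of such monomials, and the entries of the output are such combinations too. In both cases we obtain a linear transducer with the same valuedness. ∎

For trees the answer is negative, and no cancellation is needed.

**Theorem 1.5.** *Finite valuedness is undecidable for copyful streaming tree transducers, already with 12 variables of rank at most two.*

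In this model and in Theorem 1.2(2), the valuedness of a finite-valued transducer is not bounded by any computable function of its size. Our last theorem concerns deterministic transducers.

**Theorem 1.6.** *Equivalence of total deterministic macro tree transducers is Ackermann-hard. This holds for monadic input trees, at most two parameters, and one binary and one nullary output symbol.*

Equality of the trees generated by recursion schemes was recently shown undecidable at order four [24]. Theorem 1.6 gives a lower bound at order two.

**Corollary 1.7.** *Equality of the trees generated by deterministic order-two recursion schemes is Ackermann-hard.*

*Proof.* Take a transducer from Theorem 1.6, in the streaming form of Section 2. Give a variable of rank $r$ the type $o^r\to o$, and let $\vec X$ list the variables. For each input letter $a$ and variable $X$, introduce a rule $U_{a,X}\,\vec X\,y_1\dots y_r\to\alpha_a(X)$, where $\alpha_a$ is the update on $a$. Add
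$$N\,\vec X\to \mathit{br}\;X_{\rm out}\;(N\,\vec X_{a_1})\cdots(N\,\vec X_{a_k}),$$
where $a_1,\dots,a_k$ are the input letters and $\vec X_a$ lists the terms $U_{a,X}\vec X$. Start with $N$ applied to nonterminals for the initial values. The generated tree has one $\mathit{br}$-node for each input word, and the first subtree of that node is the corresponding output. ∎

One case of the question in [10] is not settled here: copyful SSTs whose outputs are compared as plain words over two or more letters. We return to it in Section 5.

Several ingredients come from earlier work.

- The shape of our forbidden pattern and the lexicographic selection of runs come from [10], following [16]. We replace their notion of delay by Zariski closures and a compactness argument.
- Following irreducible components with a finite automaton is an idea of Bell and Smertnig [3].
- Simulating reset counters by a value that vanishes on an illegal decrement is the method of Benedikt et al. for polynomial automata [4]. They multiply numbers, which our transducers cannot do.
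- Using a commutator as a disjunction is folklore in group theory.

## 2 Preliminaries

**Streaming string transducers.** Let $G$ be a monoid with a fixed finite generating set, and let $\mathcal X$ be a finite set of variables. An *expression* is a word over $\mathcal X$ and the generators. An *update* assigns an expression to each variable, and all assignments are performed simultaneously. When we display an update, unmentioned variables keep their values.

A *copyful SST over $G$* has finitely many states, some initial and some final, an initial valuation $\mathcal X\to G$, and finitely many transitions $(p,a,\alpha,q)$, where $a$ is an input letter and $\alpha$ an update. Each final state carries an output expression. An accepting run outputs the value of this expression in $G$. The SST is *copyless* if no variable occurs twice in an update or in an output expression.

The *valuedness* of a transducer is the supremum, over all inputs, of the number of distinct outputs. The transducer is *$k$-valued* if this is at most $k$, and *finite-valued* if it is finite. Determinism and equivalence have their usual meaning.

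**Streaming tree transducers.** Now let the variables be ranked, and fix a ranked output alphabet $\Gamma$. A variable of rank $r$ holds a term over $\Gamma$ and parameters $y_1,\dots,y_r$. An update assigns to it a term over $\Gamma$, the variables, and these parameters. A subterm $X(t_1,\dots,t_r)$ is evaluated by substituting the values of the $t_i$ for the $y_i$ in the value of $X$. Output expressions have no parameters. The rest is as above.

We call this a *copyful streaming tree transducer*. Unlike in [2], variables may have two parameters, and both variables and parameters may be duplicated.

A total deterministic transducer of this kind with one state is a total deterministic macro tree transducer on monadic trees [9]. The variables become its states, and the word $a_1\dots a_n$ becomes the tree $a_n(\cdots a_1(\bot))$. The update on $a$ gives the rules for $a$, and the initial valuation gives the rules for $\bot$.

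**Linear transducers.** A *linear transducer* has finite control as above and an initial row vector $\iota\in\mathbb Q^n$. Each transition carries a matrix in $\mathbb Q^{n\times n}$, and each final state $q$ carries a matrix $\omega_q\in\mathbb Q^{n\times n'}$. We view runs as words over the set $\Delta$ of transitions and write $M_\pi$ for the product of the matrices along $\pi$. An accepting run ending in $q$ outputs $\operatorname{out}(\pi)=\iota M_\pi\omega_q$.

### 2.1 Closures and ambiguity

Zariski closures are taken over $\overline{\mathbb Q}$. We use three standard facts. Descending chains of closed sets stabilize. Products of irreducible sets are irreducible. Inclusion and irreducibility of closed sets are decidable from their equations.

**Theorem 2.1** ([12]). *Given a regular language $K$ and a morphism $\Phi$ from words to tuples of rational square matrices, one can compute the Zariski closure of $\Phi(K)$.*

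A *polynomial automaton* has finitely many rational variables, initial values, a polynomial update for each letter, and an output polynomial. Ackermann-hardness and completeness refer to the class defined in [17].

**Theorem 2.2** ([4]). *Deciding whether a polynomial automaton outputs zero on all inputs is Ackermann-complete.*

**Theorem 2.3** ([23]; see also [10, Section 4]). *Suppose a finite automaton, possibly with parallel transitions, has unboundedly many accepting paths per input. Then it contains a* dumbbell*: an accessible state $s_1$, a co-accessible state $s_2$, and paths $s_1\to s_1$, $s_1\to s_2$, $s_2\to s_2$ that read the same word and are not all equal.*

We also use the profinite completion of a free monoid $\Theta^*$ [15]. It is a compact monoid in which $\Theta^*$ is dense, and endomorphisms of $\Theta^*$ extend to it continuously. The topological closure $\widehat K$ of a regular language $K$ is clopen and meets $\Theta^*$ in $K$. The map $K\mapsto\widehat K$ preserves Boolean operations.

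### 2.2 Reset counter systems

A *reset system* $V$ is a finite graph with an initial state. Each transition carries one instruction on counters $c_1,\dots,c_d$: increment, decrement, reset to zero, or skip. A *path* starts in the initial state. It is a *run* if, starting from zero counters, it never decrements a counter that is zero. A sequence of instructions on one transition abbreviates a chain through fresh states.

**Theorem 2.4** ([18]). *Deciding whether some run of a reset system reaches a given state is Ackermann-hard.*

Some transitions may be *marked*. Let $m(V)$ be the supremum of the number of marked steps in a run. The next lemma adapts the undecidability proof for boundedness of reset nets [7].

**Lemma 2.5.** *From a deterministic two-counter machine $\mathcal M$ one can compute a reset system $V$ with four counters such that $\theta\le m(V)\le2\theta+1$. Here $\theta\in\mathbb N\cup\{\infty\}$ is the number of steps that $\mathcal M$ performs from zero counters.*

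*Proof.* Use the counters $c_1,c_2$ of $\mathcal M$, a step counter $c_3$, and a budget $b$. The states are $\mathit{start}$ (initial), $\mathit{collect}$, $\mathit{exit}$, and $\ell,\ell^+$ for each location $\ell$ of $\mathcal M$. The transitions are as follows.

- From $\mathit{start}$, skip to the initial location or to $\mathit{exit}$. At $\mathit{exit}$, a loop decrements $b$. This is the only marked transition.
- From a non-halting $\ell$, move one unit from $b$ to $c_3$ and go to $\ell^+$.
- If $\ell$ increments $c_i$, then from $\ell^+$ move one unit from $b$ to $c_i$ and go to the next location.
- If $\ell$ tests $c_i$, then from $\ell^+$ either move one unit from $c_i$ to $b$ and take the decrement branch, or reset $c_i$ and take the zero branch.
- From any $\ell$ or $\ell^+$, reset $b$ and go to $\mathit{collect}$.
- At $\mathit{collect}$, loops move one unit from some $c_i$ to $b$. A further transition resets $c_1,c_2,c_3$, increments $b$, and returns to $\mathit{start}$.

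At $\mathit{start}$ only $b$ can be nonzero, and $m(V)$ is the supremum of its values there. Consider a round from $\mathit{start}$ back to $\mathit{start}$, beginning with $b=B$. The sum of the counters changes only through resets and the last increment. So the round ends with $b\le B+1$, with equality exactly when every reset is applied to a zero counter.

In the case of equality, the simulation is faithful and is left with $b=0$. At that moment $B=c_1+c_2+c_3\le2\theta$. Hence $m(V)\le2\theta+1$.

Conversely, let $B<\theta$. The faithful simulation cannot complete $B+1$ steps, since $c_3\le B$. It therefore blocks, which is possible only with $b=0$. Collecting all counters then ends the round with $b=B+1$. Hence $m(V)\ge\theta$. ∎

## 3 The Decidability Theorem

This section proves Theorem 1.3 and Theorem 1.2(1). Fix a linear transducer $T$. We first describe the patterns that cause unbounded valuedness.

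Let $\Theta\subseteq\Delta^3$ consist of the triples of transitions that read the same letter. A word $b\in\Theta^*$ has three components $\lambda(b),\mu(b),\rho(b)\in\Delta^*$. Define
$$\Phi(b)=\big(M_{\lambda(b)},M_{\mu(b)},M_{\rho(b)}\big),\qquad [K]=\text{the Zariski closure of }\Phi(K).$$

A *$(p,q)$-block* is a nonempty word whose components are runs $p\to p$, $p\to q$ and $q\to q$, in this order. The $(p,q)$-blocks form a regular language $B_{p,q}$.

Let $\kappa$ be the letter-to-letter morphism that overwrites the second component with the third, and put $b\star b'=b\,\kappa(b')$. This product is associative and preserves $B_{p,q}$. On components, it reads
$$(\lambda,\mu,\rho)\star(\lambda',\mu',\rho')=(\lambda\lambda',\ \mu\rho',\ \rho\rho').$$
The same formula defines a polynomial operation on triples of matrices, and $\Phi$ respects it.

**Definition 3.1.** A *connected family* is a nonempty regular language $K\subseteq B_{p,q}$ such that $[K]$ is irreducible and $[K]\subseteq[K\star K]$. It is *divergent* if there are blocks $b_i=(\lambda_i,\mu_i,\rho_i)\in K$ for $i=1,\dots,5$, a run $\sigma$ from an initial state to $p$, and a run $\tau$ from $q$ to a final state, such that the runs
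$$\sigma\,\lambda_1\mu_2\rho_3\rho_4\rho_5\,\tau\qquad\text{and}\qquad\sigma\,\lambda_1\lambda_2\lambda_3\mu_4\rho_5\,\tau \tag{1}$$
have different outputs.

The two runs in (1) read the same input. They differ in the block where they cross from $p$ to $q$.

**Theorem 3.2.** *A linear transducer is finite-valued if and only if it has no divergent connected family.*

We derive the algorithms first, and prove the two implications in Sections 3.2 and 3.3.

### 3.1 Effectiveness

*Proof of Theorem 1.3.* For each $k$, we can decide whether $T$ is $k$-valued. The tuples of $k+1$ accepting runs on a common input, with prescribed final states, form a regular language. Their outputs $o_0,\dots,o_k$ are linear in the matrices of the runs. The transducer is $k$-valued exactly when the polynomial
$$\prod_{i<j}\|o_i-o_j\|^2 \tag{2}$$
vanishes on all these tuples. Theorem 2.1 decides this. So finite valuedness is semi-decidable.

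Its complement is semi-decidable too. Enumerate the regular languages $K\subseteq B_{p,q}$ together with candidate witnesses for (1). The language $K\star K=K\kappa(K)$ is regular, so connectedness is decidable by Theorem 2.1. By Theorem 3.2, the search succeeds exactly when $T$ is not finite-valued. ∎

*Proof of Theorem 1.2(1).* A finitely generated virtually nilpotent group has a torsion-free nilpotent subgroup of finite index. That subgroup embeds in the group $\mathrm{UT}_r(\mathbb Z)$ of unitriangular matrices, for some $r$ [21]. Inducing this representation embeds $G$ into block matrices with exactly one nonzero block in each block row and block column, all such blocks lying in $\mathrm{UT}_r(\mathbb Z)$.

Given an SST over $G$, store the positions of the nonzero blocks of every variable in the finite control. Use the entries above the diagonals of these blocks as coordinates, and give an entry in position $(i,j)$ the weight $j-i$.

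After an update, every block is a product of old blocks and constant unitriangular matrices. Its $(i,j)$ entry is therefore a polynomial of weighted degree at most $j-i$ in the old coordinates. It follows that the monomials of weighted degree less than $r$ are updated linearly. The entries of the output are linear in these monomials as well.

We obtain an equivalent linear transducer, to which Theorem 1.3 applies. For fixed $G$, it has exponentially many states and polynomial dimension, and it is deterministic if the SST is. To decide equivalence of two deterministic linear transducers, compare their domains and compute the span of the reachable vectors in each state of their product. This takes time polynomial in their size. ∎

### 3.2 A necessary condition for finite valuedness

**Lemma 3.3.** *If $T$ has a divergent connected family, then it is not finite-valued.*

*Proof.* Let $K,\sigma,\tau$ be as in Definition 3.1. The outputs of the two runs in (1) are polynomial maps $g,g'$ of $\Phi(b_1),\dots,\Phi(b_5)$, and $g\ne g'$ on $[K]^5$.

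Write $K^{\star r}$ for the set of $\star$-products of $r$ elements of $K$. We have $[K]\subseteq[K^{\star r}]$ for all $r\ge1$. Indeed, if this holds for $r$, then $[K^{\star(r+1)}]$ contains $[K]\star[K]$, hence $[K\star K]$, hence $[K]$.

Fix $k$ and let $N=2k+1$. For $b_1,\dots,b_N\in K$, put
$$f_i=\operatorname{out}\big(\sigma\,\lambda_1\cdots\lambda_{i-1}\,\mu_i\,\rho_{i+1}\cdots\rho_N\,\tau\big).$$
These runs share their input. Each $f_i$ extends to a polynomial map on $[K]^N$.

Let $i<j$ be even indices, and group the blocks as
$$b_1\star\dots\star b_{i-1},\quad b_i,\quad b_{i+1}\star\dots\star b_{j-1},\quad b_j,\quad b_{j+1}\star\dots\star b_N .$$
All five groups are nonempty, and $f_i,f_j$ are the values of $g,g'$ on them. Suppose $f_i=f_j$ on $[K]^N$. Then $g=g'$ on a product of five sets of the form $[K^{\star r}]$. This product contains $[K]^5$, a contradiction.

Thus each equation $f_i=f_j$, for even $i<j$, defines a proper closed subset of $[K]^N$. Since $[K]^N$ is irreducible, the union of these subsets is proper. Since $\Phi(K)^N$ is dense, some tuple of blocks lies outside the union. The corresponding input has $k$ distinct outputs. ∎

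### 3.3 A sufficient condition for finite valuedness

The main step is to show that finitely many connected families account for all blocks, up to taking powers.

**Lemma 3.4.** *For all states $p,q$ there is a finite set $\mathcal K_{p,q}$ of connected families such that every $(p,q)$-block has a $\star$-power in one of them.*

*Proof.* The operation $\star$ extends continuously to $\widehat{B_{p,q}}$ and makes it a compact semigroup. Let $x$ be an idempotent of this semigroup. Call a regular language $K\subseteq B_{p,q}$ a *neighbourhood* of $x$ if $x\in\widehat K$.

Choose a neighbourhood $K$ with $[K]$ minimal under inclusion. Neighbourhoods are closed under intersection, so
$$[K]\subseteq[K']\quad\text{for every neighbourhood }K'. \tag{3}$$
We claim that $K$ is connected. The language $K\star K$ is a neighbourhood of $x\star x=x$, so (3) gives $[K]\subseteq[K\star K]$.

For irreducibility, take a complete accessible deterministic automaton for $K$. For a state $z$, let $Y_z=[L_z]$, where $L_z$ is the set of words leading to $z$. If a letter $\vartheta$ leads from $z$ to $z'$, then $Y_z\Phi(\vartheta)\subseteq Y_{z'}$. For an irreducible component $C$ of $Y_z$, the set $C\Phi(\vartheta)$ is irreducible. It therefore lies in some component $C'$ of $Y_{z'}$. Choose one, and let $\vartheta$ lead from $(z,C)$ to $(z',C')$.

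This defines a finite deterministic automaton. We start it in the initial state, paired with a component containing the identity. If a word $w$ leads to $(z,C)$, then $\Phi(w)\in C$.

The language $K$ is the finite union of the languages of the states $(z,C)$ with $z$ accepting. One of these languages, say $K'$, is a neighbourhood of $x$. By (3),
$$[K]\subseteq[K']\subseteq C\subseteq Y_z\subseteq[K].$$
So $[K]=C$ is irreducible, which proves the claim.

The idempotents form a compact set, and the sets $\widehat K$ are open. Hence finitely many of these connected families cover all idempotents. Finally, for any block $b$, the closure of the set of its $\star$-powers is a compact semigroup and so contains an idempotent. That idempotent lies in one of the chosen open sets $\widehat K$. Some power of $b$ therefore lies in $K$. ∎

**Lemma 3.5.** *If $T$ has no divergent connected family, then it is finite-valued.*

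*Proof.* The empty input has finitely many runs, so we ignore it. Call two accepting runs *partners* if they have the form (1), in either order, for five blocks from one family in some $\mathcal K_{p,q}$. Partners have the same input. They have the same output because no connected family is divergent.

Pairs of partners, read as words over $\Delta^2$, form a regular language. Indeed, for each of the finitely many families $K$, they are described by a concatenation of a language for $\sigma$, five letter-to-letter images of $K$, and a language for $\tau$.

Order runs of equal length lexicographically. Let $L\subseteq\Delta^*$ be the set of accepting runs with no smaller partner. This language is regular. For each input and each of its outputs, $L$ contains the least run producing that output. It therefore suffices to bound the number of runs in $L$ on a common input.

Take a deterministic automaton for $L$ and relabel each of its transitions by the input letter that it reads. If there is no bound, Theorem 2.3 gives a dumbbell in this automaton. Reading it over $\Delta$, we obtain runs $\sigma,\tau$ and a block $b=(\lambda,\mu,\rho)$ with
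$$\sigma\,\lambda^*\mu\,\rho^*\,\tau\subseteq L.$$
The words $\lambda,\mu,\rho$ are not all equal, since otherwise determinism would make the three paths equal.

Both properties are preserved when $b$ is replaced by a $\star$-power $(\lambda^r,\mu\rho^{r-1},\rho^r)$. By Lemma 3.4, we may thus assume that $b$ belongs to a family in $\mathcal K_{p,q}$.

Now $\sigma\lambda\mu\rho\rho\rho\tau$ and $\sigma\lambda\lambda\lambda\mu\rho\tau$ are partners, and both belong to $L$. They are distinct, because $\mu\rho\rho=\lambda\lambda\mu$ would force $\lambda=\mu=\rho$. So the larger one has a smaller partner, contradicting the definition of $L$. ∎

Lemmas 3.3 and 3.5 prove Theorem 3.2.

## 4 Undecidability and Lower Bounds

We simulate a reset system while maintaining two values. They differ exactly as long as the simulated path is a run.

### 4.1 Commutators in linear groups

Write $[g,h]=ghg^{-1}h^{-1}$ and $[g,h_1,\dots,h_r]=[[g,h_1,\dots,h_{r-1}],h_r]$.

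**Definition 4.1.** A pair $(s,t)$ of group elements is *persistent* if $[s,t^{n_1},\dots,t^{n_r}]\ne1$ for all $r\ge0$ and all nonzero integers $n_1,\dots,n_r$.

**Lemma 4.2.** *Every finitely generated linear group that is not virtually nilpotent has a persistent pair.*

*Proof.* It suffices to find subgroups $Z\subsetneq H$ and an element $t\in H$ such that
$$g\in H\setminus Z\ \text{ and }\ n\ne0\quad\Longrightarrow\quad[g,t^n]\notin Z. \tag{4}$$
Any $s\in H\setminus Z$ then gives a persistent pair. By the Tits alternative [13], the group contains a free subgroup of rank two or is virtually solvable.

In the first case, let $H$ be free on $s,t$, and let $Z=\langle t\rangle$. A commutator lying in $Z$ is trivial, because its exponent sum in $t$ is zero. The centralizer of $t^n$ is $Z$. This proves (4).

In the second case, the Lie–Kolchin–Mal'cev theorem [25] gives a subgroup $H$ of finite index that is upper triangular over an algebraically closed field. It is finitely generated. Let $\chi_1,\chi_2,\dots$ be its diagonal characters.

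Their values generate a finitely generated abelian group. Passing to a subgroup of finite index, we may assume that this abelian group is torsion-free. Each nontrivial character $\chi_i/\chi_j$ then has a kernel of infinite index. A group is not a finite union of subgroups of infinite index, so we can choose $t\in H$ outside all these kernels. Consequently:

- $\chi_i(t)=\chi_j(t)$ implies $\chi_i=\chi_j$;
- the ratio of two distinct eigenvalues of $t$ has infinite order.

Let $u$ be the semisimple part of $t$ in its Jordan decomposition. It is a polynomial in $t$, and it is upper triangular with the same diagonal as $t$. Let $Z$ consist of the elements of $H$ that commute with $u$.

Suppose $Z=H$. Then $H$ preserves every eigenspace of $u$. By the first property, all composition factors of one eigenspace are the same character. So on each eigenspace, in a suitable basis, $H$ acts by scalar multiples of unitriangular matrices. This makes $H$ nilpotent, a contradiction. Hence $Z\ne H$.

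To prove (4), suppose $[g,t^n]\in Z$ with $n\neq0$. Since $t\in Z$, the element $gt^ng^{-1}$ commutes with $u$. So does its semisimple part $gu^ng^{-1}$.

Now $gu^ng^{-1}$ and $u^n$ are commuting diagonalizable triangular matrices with the same diagonal. Their quotient is both diagonalizable and unitriangular, so it is the identity. Thus $g$ commutes with $u^n$. By the second property, $u^n$ and $u$ have the same eigenspaces. Hence $g\in Z$. ∎

### 4.2 Outputs in a group

Fix a persistent pair $(s,t)$ in $G$ and a reset system $V$ with $d$ counters. We use variables $A,\bar A$, initially $s,s^{-1}$, and $C_i,\bar C_i$ for $1\le i\le d$, initially $1$. Each instruction is translated into an update:

| instruction | update |
|---|---|
| increment $c_i$ | $C_i:=C_it,\quad \bar C_i:=\bar C_it^{-1}$ |
| reset $c_i$ | $C_i:=1,\quad \bar C_i:=1$ |
| decrement $c_i$ | $A:=AC_i\bar A\bar C_i,\quad \bar A:=C_iA\bar C_i\bar A,\quad C_i:=C_it^{-1},\quad \bar C_i:=\bar C_it$ |

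A skip changes nothing. Every barred variable always holds the inverse of its unbarred companion.

**Lemma 4.3.** *Apply these updates along a path of $V$. If the path is a run, then $A$ commutes with no $t^n$, $n\ne0$. In particular $A\neq1$. If the path is not a run, then $A=1$.*

*Proof.* Along a run, $C_i=t^{c_i}$, and a decrement replaces $A$ by $[A,t^{c_i}]$ with $c_i>0$. So $A$ is one of the commutators in Definition 4.1, and so is $[A,t^n]$ for $n\ne0$. At the first illegal decrement we have $C_i=1$, so $A$ becomes $1$. No later update changes this. ∎

*Proof of Theorem 1.2(2).* By Lemma 4.2, $G$ has a persistent pair. Let $T_V$ be the deterministic SST with the states of $V$, whose input letters are the transitions of $V$. It follows the path given by its input and applies the updates above.

*Equivalence.* Make a given target state the only final state. Compare the transducer that outputs $A$ with the one that outputs $1$. By Lemma 4.3, they are equivalent exactly when no run reaches the target. Theorem 2.4 gives Ackermann-hardness.

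*Finite valuedness.* Make all states final, and add variables $D,\bar D$, initially $1$. On each marked transition, choose nondeterministically whether to multiply them by $t$ and $t^{-1}$, respectively. The output is $DA\bar D$. On a path with $m$ marked steps, the outputs are
$$t^jAt^{-j},\qquad 0\le j\le m.$$
By Lemma 4.3, these are pairwise distinct if the path is a run, and all equal otherwise. The valuedness is therefore exactly $m(V)+1$.

Take $V$ from Lemma 2.5. The transducer has 12 variables, and it is finite-valued exactly when $\mathcal M$ halts. In that case its valuedness exceeds the running time of $\mathcal M$, so it has no computable bound.

*Upper bounds.* Let $G\le\mathrm{GL}_n(\mathbb Q)$. Updates are polynomial in the matrix entries of the variables. A polynomial automaton can thus simulate $k+1$ runs on a common input. It reads tuples of transitions, and it uses $0/1$ variables to record the states and to check that the runs are valid.

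Testing the polynomial (2) on accepting tuples decides $k$-valuedness, by Theorem 2.2. Hence finite valuedness is in $\Sigma^0_1$. For two deterministic transducers with equal domains, testing the squared distance between their outputs places equivalence in Ackermann. ∎

**Remark 4.4.** For these groups, finite valuedness on a one-letter input alphabet is at least as hard as the Skolem problem. Given an integer matrix $M$ and vector $v$, maintain $C_i=t^{(M^nv)_i}$ and its inverse after $n$ steps. At every step, replace $A$ by $[A,C_1]$ and update $D$ as on a marked transition. The transducer is finite-valued exactly when $(M^nv)_1=0$ for some $n$.

### 4.3 Outputs that are trees

Trees have no inverses, so we replace the commutator by a comparison of two lists. Let $\Gamma$ consist of a binary symbol $f$ and a constant $e$. Define
$$L_0=y_1,\qquad L_{n+1}=f(y_2,L_n).$$
For ground terms $A,B$, put
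$$\langle A^pB^q\rangle=L_p\big(L_q(e,B),A\big).$$
This term is the list of $p$ copies of $A$ followed by $q$ copies of $B$.

**Lemma 4.5.** *$\langle A^pB^q\rangle=\langle A^qB^p\rangle$ if and only if $p=q$ or $A=B$.*

*Proof.* Either condition makes the lists equal. If $p\ne q$, then at position $\min(p,q)+1$ one list has $A$ and the other has $B$. ∎

Given a reset system $V$, use variables $A,B$ of rank zero, initially $e$ and $f(e,e)$. For each counter use variables $P_i,Q_i$ of rank two, initially $y_1$. The updates are:

| instruction | update |
|---|---|
| increment $c_i$ | $P_i:=f(y_2,P_i(y_1,y_2))$ |
| reset $c_i$ | $P_i:=y_1,\quad Q_i:=y_1$ |
| decrement $c_i$ | $A:=P_i(Q_i(e,B),A),\quad B:=Q_i(P_i(e,B),A),\quad Q_i:=f(y_2,Q_i(y_1,y_2))$ |

**Lemma 4.6.** *After these updates are applied along a path of $V$, we have $A\ne B$ if and only if the path is a run.*

*Proof.* At all times $P_i=L_p$ and $Q_i=L_q$, where $p$ and $q$ count the increments and decrements of $c_i$ since its last reset. Along a run, $c_i=p-q$. A decrement replaces $(A,B)$ by $(\langle A^pB^q\rangle,\langle A^qB^p\rangle)$.

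By Lemma 4.5, a legal decrement preserves $A\ne B$. The first illegal decrement has $p=q$ and makes the two values equal. Every later update preserves their equality. ∎

*Proof of Theorem 1.5.* As before, the transducer follows a path of $V$, and all states are final. Add variables $P_0,Q_0$ of rank two, initially $y_1$. On each marked transition, choose one of the two nondeterministically and advance it from $L_n$ to $L_{n+1}$. The output is $P_0(Q_0(e,B),A)$.

On a path with $m$ marked steps, the outputs are the lists $\langle A^jB^{m-j}\rangle$ for $0\le j\le m$. By Lemma 4.6, there are $m+1$ of them if the path is a run, and one otherwise. The valuedness is $m(V)+1$. With $V$ from Lemma 2.5, the transducer has 12 variables and is finite-valued exactly when $\mathcal M$ halts. As before, its valuedness then exceeds the running time of $\mathcal M$. ∎

*Proof of Theorem 1.6.* We remove the finite control from the simulation. Keep the variables $P_i,Q_i$, and use one pair $(A_z,B_z)$ for each state $z$ of $V$. The pair of the initial state starts as $(e,f(e,e))$, and all other pairs start as $(e,e)$.

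On reading a transition from $z$ to $z'$, apply the update of its instruction with $(A_z,B_z)$ in the role of $(A,B)$. Store the resulting pair in $(A_{z'},B_{z'})$, and set all other pairs to $(e,e)$.

Every instruction maps an equal pair to an equal pair. Together with Lemma 4.6, this shows that $A_z\ne B_z$ exactly when the input is a run of $V$ ending in $z$.

Let $z$ be the target state. The transducers that output $A_z$ and $B_z$ are total and deterministic, and each has one state. They are thus macro tree transducers of the required form. They have size polynomial in that of $V$, and they are equivalent exactly when no run reaches $z$. Theorem 2.4 completes the proof. ∎

## 5 Conclusion

For outputs in a finitely generated linear group, the effect of copying is now determined. Finite valuedness is decidable for virtually nilpotent groups, where all updates can be made linear. It is undecidable for every other such group (Theorem 1.2). It is also undecidable for trees (Theorem 1.5), and the same construction rules out a primitive recursive equivalence test for macro tree transducers (Theorem 1.6).

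**Further questions.** The main remaining case is that of copyful SSTs over a free monoid with at least two generators. Section 3 does not apply directly, because composed updates have unbounded degree in the matrix entries. The constructions of Section 4 need either inverses or the ability to repeat a changing value a stored number of times. Plain concatenation provides neither.

Any decidability proof for words must therefore use a property that free monoids do not share with free groups. The same holds for any primitive recursive bound on equivalence of deterministic copyful SSTs. An embedding into matrices that works for both cannot suffice.

We have not analysed the complexity of Theorem 1.3, whose proof combines two unbounded searches. Finally, decidability of equivalence for macro tree transducers remains open.
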